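# An elementary proof of the uniform asymptotics and total integrals of the $\mathrm P_{\rm I}^2$ tritronquée solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Long obtained a uniform asymptotic expansion of the tritronquée solution of $\mathrm P_{\rm I}^2$ by Riemann–Hilbert steepest descent, and used it to evaluate two total integrals. We prove both theorems by short arguments on the real line. The expansion is shown to hold for every real solution without real poles. No boundary condition or earlier asymptotic result is used.

## 1. Introduction

The $\mathrm P_{\rm I}^2$ equation, with real parameter $t$, is

$$
E(u):=u_{xxxx}+10u_x^2+20uu_{xx}+40(u^3-6tu+6x)=0. \tag{1}
$$

Its Hamiltonian is

$$
H=xu+\tfrac1{24}u^4-\tfrac12tu^2+\tfrac1{24}uu_x^2+\tfrac1{240}u_xu_{xxx}-\tfrac1{480}u_{xx}^2. \tag{2}
$$

Differentiation gives $H_x=u+u_xE(u)/240=u$.

The tritronquée, or Gurevich–Pitaevskii, solution was constructed by Claeys and Vanlessen. We take its existence as given and use only the following properties.

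> The tritronquée solution is a real, smooth solution of (1) for all $(x,t)\in\mathbb R^2$ [2, Theorem 1.1(i) and §2]. It also satisfies the KdV equation [1, §1]
> $$u_t+uu_x+\tfrac1{12}u_{xxx}=0. \tag{3}$$

### Known results

Claeys and Vanlessen [2] found the leading asymptotics as $x\to\pm\infty$ for fixed $t$. Claeys [1] found the leading asymptotics when $t$ is also large, and Grava, Kapaev and Klein [7] treated complex $x$. Suleimanov [9] gave a full expansion for bounded $t$. Dai and Long [3, Theorems 1 and 2] proved the following two statements.

**(A)** Let $\mu=t|x|^{-2/3}$, and let $z_\pm(\mu)$ be the real root of $z^3-24\mu z\pm48=0$. Fix $0<M<12^{-1/3}=2^{-2/3}3^{-1/3}$. Then, uniformly for $\mu\le M$,

$$
u\sim |x|^{1/3}\Big(\frac{z_\pm}{2}+\sum_{k\ge1}e_k^\pm(\mu)|x|^{-7k/3}\Big),\qquad x\to\pm\infty.
$$

Each $e_k^\pm$ is bounded on $(-\infty,M]$ and is $O(\mu^{-2})$ as $\mu\to-\infty$.

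**(B)** Let $s=(6x)^{1/3}$ be the real cube root, and put

$$
p=\frac{s^4}{8}+\frac{ts^2}{2}+t^2+\frac{2t^3}{3s^2}
=\tfrac34\,6^{1/3}x^{4/3}+3\cdot6^{-1/3}tx^{2/3}+t^2+\tfrac19\,6^{1/3}t^3x^{-2/3}.
$$

Then, for every real $t$,

$$
\int_{\mathbb R}\Big(u+s+\frac{2t}{s}\Big)dx=0,\qquad
\int_{\mathbb R}\Big(H+p+\frac{x}{36(x^2+1)}\Big)dx=0. \tag{4}
$$

Their proof of (A) uses a $g$-function, global and Airy parametrices, and a recursive solution of a small-norm Riemann–Hilbert problem. Their proof of (B) integrates the expansion of a second Hamiltonian over an infinite $t$-interval, and takes the behaviour as $t\to-\infty$ from [7]. Dai, Long, Xu, Yao and Zhang [4] later extended the second identity in (4), with the parameters set to zero, to all even members of the hierarchy. Their proof uses steepest descent for a Fredholm determinant.

### What is new

We give a new proof of (A) and (B), which has three steps.

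1. A Liouville lemma, proved with a Wronskian identity, gives the leading term by rescaling.
2. The linearized equation has a positive Fourier symbol. One application of Plancherel's theorem then gives all further terms.
3. By KdV, the second integral in (4) is an affine function of $t$. By parity, it tends to zero as $t\to-\infty$.

The argument also proves more than (A). It applies to every real pole-free solution, it covers bounded $x$ as $t\to-\infty$, and it improves the bound on $e_k^\pm$ to $O(|\mu|^{(1-7k)/2})$.

## 2. Statement of results

Fix $0<M<12^{-1/3}$ and put

$$
\rho=|x|^{1/3}+|t|^{1/2},\qquad \Omega=\{12t^3<x^2\},\qquad
\Omega_M=\{(x,t)\neq(0,0):t\le M|x|^{2/3}\}\subset\Omega .
$$

On $\Omega$, the cubic

$$
v^3-6tv+6x=0 \tag{5}
$$

has negative discriminant $108(8t^3-9x^2)$. It therefore has a unique real root $v(x,t)$, which is real analytic and odd in $x$. Moreover,

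$$
v^2>12t\quad\text{on }\Omega. \tag{6}
$$

Indeed, $v^2\le12t$ would give $x^2=v^2(t-v^2/6)^2\le12t^3$. It follows from (6) that $v^2>2t$ as well.

Say that a function $f$ on $\Omega$ has *weight* $d$ if $f(r^3x,r^2t)=r^df(x,t)$ for $r>0$. Thus $v$ has weight $1$, and $\partial_x$ lowers weights by $3$. The set $\Omega_M\cap\{\rho=1\}$ is compact. Hence, on $\Omega_M$, a continuous function of weight $d$ is $O(\rho^d)$, and $v^2-12t\ge c\rho^2$ for some $c>0$.

Put $v_{-1}=0$ and $v_0=v$. For $k\ge1$, define $v_k$ by

$$
120(v^2-2t)v_k=-v_{k-2}''''-\sum_{i+j=k-1}(10v_i'v_j'+20v_iv_j'')-40\sum_{\substack{i+j+l=k\\ i,j,l<k}}v_iv_jv_l,
$$

where primes denote $\partial_x$ and summation indices are nonnegative. By induction, $v_k$ is real analytic on $\Omega$ and has weight $1-7k$.

Let $U_N=v_0+\dots+v_N$. Then $E(U_N)$ is a finite sum of terms of weights $3-7k$, $k\ge0$. Equation (5) and the recursion say that the terms with $k\le N$ cancel. So

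$$
E(U_N)=O(\rho^{-4-7N})\quad\text{on }\Omega_M. \tag{7}
$$

A *global solution* means a real solution of (1), for one real value of $t$, defined for all $x\in\mathbb R$.

**Theorem 1.** *For each $N\ge0$ there are constants $C$ and $\rho_0$, depending only on $M$ and $N$, such that every global solution satisfies*

$$
|\partial_x^j(u-U_N)|\le C\rho^{-6-7N-3j},\qquad 0\le j\le4,
$$

*whenever $(x,t)\in\Omega_M$ and $\rho\ge\rho_0$.*

**Theorem 2.** *Every real smooth solution of (1) and (3) on $\mathbb R^2$ satisfies (4) for all real $t$. Both integrals converge absolutely.*

Theorem 2 contains (B). To obtain (A) from Theorem 1, note that $z_\pm(\mu)=2v(\pm1,\mu)$, and set $e_k^\pm(\mu)=v_k(\pm1,\mu)$. For $\pm x>0$ and $\mu\le M$, homogeneity gives

$$
v_k(x,t)=|x|^{(1-7k)/3}e_k^\pm(\mu),\qquad |e_k^\pm(\mu)|\le C_k(1+|\mu|^{1/2})^{1-7k}.
$$

For $k\ge1$, these coefficients are bounded and are $O(|\mu|^{-3})$ as $\mu\to-\infty$. Since $\rho\ge|x|^{1/3}$, the remainder is $O(|x|^{1/3-7(N+1)/3})$, uniformly for $\mu\le M$.

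## 3. A Liouville lemma

Freezing the coefficients of (1) gives the autonomous equation

$$
W''''+10W'^2+20WW''+40(W^3-6TW+6X)=0 \tag{8}
$$

for $W(y)$, where $X$ and $T$ are real constants.

**Lemma 1.** *Let $W$ be a real solution of (8) on $\mathbb R$ with $W,W',W'',W'''$ bounded. Put $D=W''+5W^2-60T$. If $D>0$ at some point, or if $T=0$, then $W$ is constant.*

The polynomial $R$ below is an entry of the Lax matrix in [2, 7], up to a constant factor. Writing it as a product of solutions of a Schrödinger equation is classical in finite-gap theory, where its zeros are Dirichlet eigenvalues; see [5]. We adapt the usual proof that such eigenvalues are real.

*Proof.* If $T=0$ and $D\le0$ everywhere, then $W$ is bounded and concave, hence constant. So, after a translation, we may assume $D(0)>0$.

The quadratic polynomial in $\lambda$

$$
R=\lambda^2+W\lambda+\tfrac32W^2+\tfrac14W''-15T
$$

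has discriminant $-D$. Fix $\lambda$ with $\operatorname{Im}\lambda>0$ so that $R$ vanishes at $y=0$, and put $q=\lambda-2W$. Direct calculation gives

$$
R'''-4qR'-2q'R=\tfrac14W^{(5)}+5WW'''+10W'W''+30W^2W'-60TW'.
$$

The right side is one quarter of the derivative of (8), so it vanishes.

Let $\varphi$ and $\psi$ solve $f''=qf$ with

$$
\varphi(0)=0,\quad\varphi'(0)=1,\qquad\psi(0)=R'(0),\quad\psi'(0)=\tfrac12R''(0).
$$

The product $\varphi\psi$ satisfies the same third-order equation as $R$, with the same initial data. Hence

$$
\varphi\psi=R,\qquad\varphi'\psi'=\tfrac12R''-qR.
$$

Both products are bounded, since $W''''$ is bounded by (8). If $\psi\equiv0$, then $0=\operatorname{Im}R=(2\operatorname{Re}\lambda+W)\operatorname{Im}\lambda$, and $W$ is constant.

Suppose that $\psi\not\equiv0$. For $f=\varphi$ or $\psi$, the function $j_f=\operatorname{Im}(f'\bar f)$ satisfies

$$
j_f'=(\operatorname{Im}\lambda)|f|^2, \tag{9}
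$$

so it is strictly increasing. We have $j_\varphi(0)=0$. Replacing $y$ by $-y$ if necessary, we may assume $j_\psi(0)\ge0$. Then $j_\varphi,j_\psi\ge c>0$ on $[1,\infty)$.

The product $j_\varphi j_\psi\le|\varphi\psi|\,|\varphi'\psi'|$ is bounded, so $j_\varphi$ is bounded on $[1,\infty)$. By (9), $\varphi\in L^2(1,\infty)$. Then $\varphi''=q\varphi$ is in $L^2(1,\infty)$, and by interpolation so is $\varphi'$. Thus $j_\varphi\in L^1(1,\infty)$, contradicting $j_\varphi\ge c$. ∎

## 4. The leading term

Write $m[f]=\max_{0\le j\le3}|f^{(j)}|^{1/(j+2)}$, a function of the same variable as $f$. Given global solutions $u_n$ with parameters $t_n$, points $x_n$, and numbers $\kappa_n\to\infty$, put

$$
W_n(y)=\kappa_n^{-2}u_n(x_n+y/\kappa_n).
$$

Then $m[W_n](y)=\kappa_n^{-1}m[u_n](x_n+y/\kappa_n)$. Also, $W_n$ solves (8) with $T$ replaced by $t_n\kappa_n^{-4}$ and $X$ replaced by $x_n\kappa_n^{-6}+y\kappa_n^{-7}$.

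Suppose that $(x_n\kappa_n^{-6},t_n\kappa_n^{-4})\to(X,T)$ and that $m[W_n]\le C$ on intervals exhausting $\mathbb R$. The equation bounds $W_n''''$ on compact sets. By Arzelà–Ascoli, a subsequence converges in $C^3_{\rm loc}$ to a solution $W$ of (8) with $m[W]\le C$ on $\mathbb R$. We call $W$ a *rescaled limit*.

The next proof is the standard way of deriving an a priori bound from a Liouville theorem [6, 8].

**Lemma 2.** *There is an absolute constant $C$ such that $m[u]\le C(1+\rho)^{1/2}$ on $\mathbb R$ for every global solution.*

*Proof.* Otherwise there are $u_n,t_n,a_n$ with $m[u_n](a_n)\ge n(1+\rho(a_n,t_n))^{1/2}$. Let $x_n$ maximize $(1-|x-a_n|)\,m[u_n](x)$ on $[a_n-1,a_n+1]$. Put $d_n=1-|x_n-a_n|$ and $\kappa_n=m[u_n](x_n)$. Then

$$
\kappa_n\ge d_n\kappa_n\ge m[u_n](a_n),
$$

so $d_n\kappa_n\to\infty$ and $\rho(x_n,t_n)/\kappa_n^2\to0$.

By maximality, $m[W_n]\le2$ for $|y|\le d_n\kappa_n/2$. We obtain a rescaled limit with $X=T=0$ and $m[W](0)=1$. By Lemma 1, $W$ is constant, and then (8) forces $W=0$. This is a contradiction. ∎

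**Lemma 3.** *As $\rho\to\infty$ in $\Omega_M$, uniformly over all global solutions,*

$$
u-v=o(\rho),\qquad u_x=o(\rho^{3/2}).
$$

*Proof.* By (6), we may define

$$
Q=\frac{u_{xx}+5u^2-60t}{5(v^2-12t)}.
$$

Take any global solutions $u_n$ and points $(x_n,t_n)\in\Omega_M$ with $\rho_n=\rho(x_n,t_n)\to\infty$. Let $\kappa_n=\rho_n^{1/2}$. By Lemma 2, a subsequence has a rescaled limit $W$, with $(X,T)\in\Omega_M\cap\{\rho=1\}$. Along this subsequence, the values $Q_n$ of $Q$ at the chosen points satisfy

$$
Q_n\to\frac{D(0)}{5(v(X,T)^2-12T)}.
$$

The only real constant solution of (8) is $v(X,T)$. Lemma 1 therefore shows:

$$
\text{if }T=0\text{ or }\lim Q_n>0,\quad\text{then }W\equiv v(X,T)\text{ and }\lim Q_n=1. \tag{10}
$$

This has two consequences.

- For a fixed global solution, $Q\to1$ as $x\to\pm\infty$, because in that case $T=0$.
- There is $\rho_1=\rho_1(M)$ such that $Q\ne\frac12$ on $\Omega_M\cap\{\rho\ge\rho_1\}$, for every global solution. Otherwise a sequence with $Q_n=\frac12$ would contradict (10).

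Start at any point of $\Omega_M\cap\{\rho\ge\rho_1\}$ and move $x$ away from $0$ to infinity, keeping $t$ fixed. The path stays in this set. Along it, $Q$ is continuous, avoids $\frac12$, and tends to $1$. Hence $Q>\frac12$ at the starting point.

So (10) applies to every sequence considered above. Every such rescaled limit thus has $W(0)=v(X,T)$ and $W'(0)=0$, which proves the lemma. ∎

## 5. Proof of Theorem 1

Fix $(x_0,t)\in\Omega_M$, and write $\rho=\rho(x_0,t)$, $\kappa=\rho^{1/2}$ and $U=U_N$. Fix $M'\in(M,12^{-1/3})$. For large $\rho$, the segment $|x-x_0|\le1$ lies in $\Omega_{M'}$, so the preceding estimates hold along it. Put

$$
w(y)=(u-U)(x_0+y/\kappa),\qquad|y|\le\kappa.
$$

By Lemma 2, $w$ and its first three derivatives are $O(\rho)$. Subtract $E(U)$ from $E(u)=0$ and divide by $\rho^2$. By (7),

$$
Lw:=w''''+a_2w''+a_1w'+a_0w=O(\rho^{-6-7N}), \tag{11}
$$

where

$$
a_2=\frac{20u}{\rho},\qquad a_1=\frac{10(u_x+U_x)}{\rho^{3/2}},\qquad
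a_0=\frac{20U_{xx}+40(u^2+uU+U^2-6t)}{\rho^2}.
$$

Let $V=v(x_0,t)/\rho$ and $T=t/\rho^2$. By Lemma 3, the coefficients of $L$ differ by $o(1)$, uniformly for $|y|\le\kappa$, from those of

$$
L_0=\partial_y^4+20V\partial_y^2+120(V^2-2T).
$$

Here $V$ and $T$ are bounded, and $V^2-12T$ is bounded below by a positive constant. So the symbol of $L_0$ satisfies

$$
\xi^4-20V\xi^2+120(V^2-2T)=(\xi^2-10V)^2+20(V^2-12T)\ge c(1+\xi^4).
$$

Plancherel's theorem gives $\|g\|_{H^4}\le C\|L_0g\|_{L^2}$ for all $g\in C_c^\infty(-\kappa,\kappa)$, with $C$ depending only on $M$. This inequality persists, with $2C$ in place of $C$, under a sufficiently small uniform perturbation of the coefficients.

Let $\eta(y)=\cosh\delta y$. The coefficients of the operator $g\mapsto\eta^{-1}L(\eta g)$ are within $O(\delta)+o(1)$ of those of $L_0$. The inequality therefore holds for this operator when $\delta>0$ is fixed and small and $\rho$ is large.

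Choose $\chi\in C_c^\infty(-\kappa,\kappa)$ equal to $1$ for $|y|\le\kappa-1$, with $C^4$ norm bounded independently of $\kappa$. Then $L(\chi w)-\chi Lw$ is $O(\rho)$ and is supported in $\kappa-1\le|y|\le\kappa$. Take $g=\chi w/\eta$. Using (11) and $1/\eta\in L^2(\mathbb R)$, we get

$$
\|\chi w/\eta\|_{H^4}\le2C\|\eta^{-1}L(\chi w)\|_{L^2}
=O(\rho^{-6-7N}+\rho e^{-\delta\kappa})=O(\rho^{-6-7N}).
$$

Sobolev's inequality gives $w^{(j)}(0)=O(\rho^{-6-7N})$ for $j\le3$, and (11) gives the same for $j=4$. Thus, at $(x_0,t)$,

$$
\partial_x^j(u-U_N)=O(\rho^{-6-7N+j/2}),\qquad0\le j\le4.
$$

Apply this with $N+2$ in place of $N$. Since $-14+j/2\le-3j$ for $j\le4$, and $\partial_x^j(v_{N+1}+v_{N+2})=O(\rho^{-6-7N-3j})$, the theorem follows. ∎

## 6. Proof of Theorem 2

We need only the case $N=0$ of Theorem 1. The use of identity (14) below, and the idea of fixing the constant at $t=-\infty$, come from [3].

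**Step 1: convergence and the first integral.** Put

$$
h=xv+\tfrac1{24}v^4-\tfrac12tv^2=\tfrac12tv^2-\tfrac18v^4,\qquad
h_1=\tfrac1{24}vv_x^2=\frac{v}{6(v^2-2t)^2}.
$$

By (5), $v$ is a critical point of $z\mapsto xz+z^4/24-tz^2/2$. Hence $h_t=-v^2/2$, and the first three terms of (2) sum to $h+O(\rho^2(u-v)^2)$. Theorem 1 now gives

$$
H=h+h_1+O(\rho^{-10})\qquad\text{on }\Omega_M\cap\{\rho\ge\rho_0\}. \tag{12}
$$

Equation (5) reads $(v/s)^3-6(t/s^2)(v/s)+1=0$, so $v/s$ is an analytic function of $t/s^2$ near $0$. Thus, for large $|s|$, $v$ is a convergent Laurent series in odd powers of $s$. Substitution gives, as $x\to\pm\infty$ and locally uniformly in $t$,

$$
v=-s-\frac{2t}{s}+\frac{8t^3}{3s^5}+O(|s|^{-7}),\qquad
h=-p+O(|s|^{-4}),\qquad
h_1=-\frac1{36x}+O(|s|^{-5}). \tag{13}
$$

Both integrands in (4) are therefore $O(|x|^{-4/3})$ at infinity. Their singularities at $x=0$ are integrable.

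Since $H_x=u$ and $s_x=2/s^2$, the first integrand has the continuous primitive $H+s^4/8+ts^2/2$. By (12) and (13), this tends to $-t^2$ at both ends of the line. So the first integral vanishes.

Denote the second integral by $J(t)$. Since $x/(x^2+1)$ is odd,

$$
J(t)=\lim_{A\to\infty}J_A(t),\qquad J_A(t)=\int_{-A}^A(H+p)\,dx.
$$

**Step 2: $J$ is affine.** By (3) and $H_x=u$, the function $H_t+u^2/2+u_{xx}/12$ is independent of $x$. For large $x$ it equals

$$
(H-h)_t+\tfrac12(u^2-v^2)+\tfrac1{12}u_{xx}.
$$

By (12) and Theorem 1, the integral of this expression over any bounded $t$-interval tends to $0$ as $x\to\infty$. Hence

$$
H_t=-\tfrac12u^2-\tfrac1{12}u_{xx}. \tag{14}
$$

Differentiating and using (3) again, we find

$$
H_{tt}=F_x,\qquad F=\tfrac13u^3+\tfrac16uu_{xx}+\tfrac1{24}u_x^2+\tfrac1{144}u_{xxxx}.
$$

By Theorem 1, (5) and (13), as $x\to\pm\infty$,

$$
F=\tfrac13v^3+o(1)=-2x-2ts+o(1),
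$$

locally uniformly in $t$. Also $p_{tt}=2+4t/s^2=(2x+2ts)_x$. Consequently

$$
J_A''(t)=\big[F+2x+2ts\big]_{x=-A}^{x=A}\longrightarrow0
$$

locally uniformly in $t$. The pointwise limit $J$ is therefore affine.

**Step 3: $J(t)\to0$ as $t\to-\infty$.** Let $t<-\rho_0^2$, so that (12) holds for all real $x$. Since $h_1$ is odd in $x$, we have, uniformly in $A$,

$$
\Big|\int_{-A}^A(H-h)\,dx\Big|\le C\int_{\mathbb R}\rho^{-10}\,dx=C'|t|^{-7/2}.
$$

It remains to integrate $h+p$. For fixed $t$,

$$
dx=(t-\tfrac12v^2)\,dv=\tfrac12s^2\,ds.
$$

So $h$ has a primitive that is an odd polynomial in $v$, and $p$ has a primitive that is an odd polynomial in $s$. Let $K$ be their sum. For large $|s|$, it is a Laurent series in odd powers of $s$. By (13), $dK/ds=\frac12s^2(h+p)=O(s^{-2})$, so only negative powers occur. Thus $K\to0$ at both ends, and $\int_{\mathbb R}(h+p)\,dx=0$.

We conclude that $J(t)=O(|t|^{-7/2})$ as $t\to-\infty$. Since $J$ is affine, it vanishes identically. ∎

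## References

1. T. Claeys, *Asymptotics for a special solution to the second member of the Painlevé I hierarchy*, J. Phys. A 43 (2010), 434012; arXiv:1001.2213.
2. T. Claeys and M. Vanlessen, *The existence of a real pole-free solution of the fourth order analogue of the Painlevé I equation*, Nonlinearity 20 (2007), 1163–1184; arXiv:math-ph/0604046.
3. D. Dai and W.-G. Long, *Asymptotics and total integrals of the $\mathrm P_{\rm I}^2$ tritronquée solution and its Hamiltonian*, SIAM J. Math. Anal. 56 (2024), no. 4; arXiv:2306.15847. Theorem numbers refer to the arXiv version.
4. D. Dai, W.-G. Long, S.-X. Xu, L.-M. Yao and L. Zhang, *The multiplicative constant in asymptotics of higher-order analogues of the Tracy–Widom distribution*, arXiv:2501.12679.
5. F. Gesztesy, R. Ratnaseelan and G. Teschl, *The KdV hierarchy and associated trace formulas*, Oper. Theory Adv. Appl. 87 (1996), 125–163.
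6. B. Gidas and J. Spruck, *A priori bounds for positive solutions of nonlinear elliptic equations*, Comm. Partial Differential Equations 6 (1981), 883–901.
7. T. Grava, A. Kapaev and C. Klein, *On the tritronquée solutions of $\mathrm P_{\rm I}^2$*, Constr. Approx. 41 (2015), 425–466; arXiv:1306.6161.
8. P. Poláčik, P. Quittner and P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007), 555–579.
9. B. I. Suleimanov, *Asymptotics of the Gurevich–Pitaevskii universal special solution of the Korteweg–de Vries equation as $|x|\to\infty$*, Trudy Inst. Mat. i Mekh. UrO RAN 18 (2012), no. 2, 245–253.
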